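\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newcommand{\p}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\n}[1]{\lVert#1\rVert}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\bzeta}{\boldsymbol{\zeta}}
\newcommand{\bet}{\boldsymbol{\eta}}
\newcommand{\bla}{\boldsymbol{\lambda}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\z}{\mathbf{0}}
\newcommand{\hc}{\widehat{c}_1}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\sG}{\mathscr{G}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\sS}{\mathscr{S}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

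\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title{A Short Proof of Tightness for First Passage Times of\\ $d$-Dimensional Branching Random Walk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Blanchet and Zhang determined, up to a tight error, the time that a supercritical non-lattice branching random walk in $\R^d$ needs to reach a distant unit ball. We give a short proof of their theorem under the same assumptions, with no symmetry required of the jumps. The upper bound on the passage time comes from a cyclic shift and one second moment computation. The lower bound is a union bound over the first crossing of a curved barrier, split according to whether the crossing occurs near the target. The only estimates quoted are Stone's local limit theorem and the classical bound on the probability that a one-dimensional random walk stays above a fixed level.
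\end{abstract}

\section{Introduction and main contribution}

A \emph{branching random walk} (BRW) in $\R^d$ starts from one particle at the origin. In each generation, every particle is replaced by a random number of children, and each child is displaced from its parent by a random jump. The offspring numbers are i.i.d., the jumps are i.i.d., and the two families are independent. We study the \emph{first passage time} (FPT) $\tau_x$, the first generation that has a particle in the unit ball $B_x$ centered at $(x,0,\dots,0)$. This quantity arose in a model for shortest paths in polymer networks \cite{ZMBC}.

In dimension one, the maximum of the BRW lags behind its linear growth by a logarithmic term with the well-known coefficient $3/2$, and its fluctuations are tight \cite{ABR,Aid,BDZ,HS}. Short proofs are available: Aïdékon and Shi \cite{AS} obtain the logarithmic term, and Roberts \cite{Rob} and Mallein \cite{Mal} reach bounded precision for branching Brownian motion and for BRW, respectively.

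In dimension $d$, the coefficient for reaching a ball is $(d+2)/2$. For the Fisher--KPP equation this goes back to G\"artner \cite{Gar}; see \cite{Hu} for the equation on $\mathbb Z^d$. For BRW, Blanchet, Cai, Mohanty, and Zhang \cite{BCMZ} located $\tau_x$ within $O_\p(\log\log x)$ for spherically symmetric jumps and within $o_\p(\log x)$ for a general class of jumps. Blanchet and Zhang \cite{BZ} reduced the error to $O_\p(1)$. Their proof, the only earlier one we know of, is a multi-scale analysis of the clusters of particles near the one-dimensional maximum. It also uses a concentration theorem for $\tau_x$ from \cite{BCMZ} and conditioned local limit theorems. It is written out for symmetric jumps, with the changes for the general case indicated.

This paper proves the general theorem of \cite{BZ} directly, by first and second moments. That a second moment approach might give tightness is suggested in \cite{BZ}. We use no result from \cite{BCMZ,BZ}, and no result on the extremes of one-dimensional BRW.

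\subsection{Statement of the main results}

Let $\{p_j\}_{j\geq0}$ be the offspring law, with mean $\rho>1$, and let $\bxi$ have the jump law. The survival event $\sS$ has positive probability. Write $V_n$ for the set of particles of generation $n$. For $v\in V_n$ and $0\leq k\leq n$, let $\bet_v(k)$ be the position of the ancestor of $v$ in generation $k$. With $B(\by)$ the closed unit ball centered at $\by$, $\be_1:=(1,0,\dots,0)$, and $B_x:=B(x\be_1)$, we have
\[
\tau_x:=\min\{n\geq0:\ \bet_v(n)\in B_x\text{ for some }v\in V_n\}.
\]
Put $\Lambda(\bla):=\log\E[e^{\bla\cdot\bxi}]$ and $\Lambda_1(\lambda):=\Lambda(\lambda\be_1)$, and let $\widehat I$ and $I$ be their Legendre transforms. Derivatives of $\Lambda$ and $\Lambda_1$ are taken in the interior of the set where the function is finite. We keep the labels of \cite{BZ} for the assumptions.
\begin{itemize}
\item[(A1)] $\sum_j j^2p_j<\infty$.
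\item[(A2)] $\E\n{\bxi}<\infty$ and $\E[\bxi]=\z$.
\item[(A3)] The law of $\bxi$ is invariant under orthogonal maps, and $\p(\bxi=\z)<1$.
\item[(A4)] $I(c_1)=\log\rho$ for some $c_1>0$ in the interior of the range of $\Lambda_1'$. We set $c_2:=I'(c_1)$, so that $\Lambda_1'(c_2)=c_1$.
\item[(A5)] The jumps are non-lattice: $|\E[e^{\mathrm i\bt\cdot\bxi}]|<1$ for all $\bt\neq\z$.
\item[(A6)] $\widehat I(\hc\be_1)=\log\rho$ for some $\hc>0$ such that $\hc\be_1$ is in the interior of the range of $\nabla\Lambda$. We set $\bc_2:=\nabla\widehat I(\hc\be_1)$, so that $\nabla\Lambda(\bc_2)=\hc\be_1$.
\end{itemize}
The statement ``$T_x=O_\p(1)$ conditioned upon survival'' means that
\[
\lim_{K\to\infty}\limsup_{x\to\infty}\p(|T_x|>K\mid\sS)=0.
\]

\begin{theorem}[\cite{BZ}, Theorem 1]\label{thm:sym}
For a non-lattice BRW\footnote{Being non-lattice is a standing assumption of \cite{BZ}. It follows from (A3) when $d\geq2$. It cannot be dropped when $d=1$, as the jumps $\pm10$ show.} satisfying (A1)--(A4), conditioned upon survival,
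\[
\tau_x=\frac{x}{c_1}+\frac{d+2}{2c_1c_2}\log x+O_\p(1).
\]
\end{theorem}

\begin{theorem}[\cite{BZ}, Theorem 2]\label{thm:gen}
Under (A1), (A2), (A5), and (A6), conditioned upon survival,
\[
\tau_x=\frac{x}{\hc}+\frac{d+2}{2\,\hc\,\be_1\cdot\bc_2}\log x+O_\p(1).
\]
\end{theorem}

We prove Theorem \ref{thm:gen} and then check that it covers the symmetric case. The same estimates give the corollary stated in \cite{BZ}.

\begin{corollary}\label{coro}
Let $\widetilde M_n$ be the largest first coordinate of a particle of $V_n$ lying within distance one of the line $\R\be_1$. Under the assumptions of Theorem \ref{thm:gen}, conditioned upon survival,
\[
\widetilde M_n=\hc n-\frac{d+2}{2\,\be_1\cdot\bc_2}\log n+O_\p(1).
\]
\end{corollary}

\subsection{Outline of the proof}

\textbf{Setup and main intuition.} We work in the frame moving with velocity $\hc\be_1$. The \emph{height} of a particle is its lag behind this frame, measured along $\bc_2$. The expected number of particles of $V_n$ in a unit ball at height $h$, not too far from the origin of the frame, is of order $e^hn^{-d/2}$. Call a path an \emph{arch} if, seen from either endpoint, it does not dip much below that endpoint. Each end of an arch costs a factor $n^{-1/2}$, so the expected number of arches ending in the ball is of order $e^hn^{-(d+2)/2}$. This equals one when $h=\frac{d+2}2\log n$, which is the asymptotic in Theorem \ref{thm:gen}. Both bounds on $\tau_x$ rest on a single upper estimate for arches, Lemma \ref{lem:arch}.

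\textbf{Reaching the target.} We count the paths to the target that stay above their own chord. A cyclic shift gives the lower bound on the first moment, so no conditioned local limit theorem is needed. Two such paths split into three independent arches, which bounds the second moment.

\textbf{Not reaching it earlier.} This is the part that occupies most of \cite{BZ}. With high probability no particle ever falls below a fixed height $-\beta$, but a first moment bound using only this constraint loses a factor $\log x$. In dimension one, the loss is repaired by showing that no particle crosses a barrier bent toward the target. In higher dimensions many particles cross such a barrier. However, we only need to count the crossings that lead to the target.

We place the barrier $j^{1/5}$ below the target when $j$ steps remain, and stop a successful path at its first crossing. The stopped path is an arch. If it ends within distance about $j^2$ of the target, we count the stopped particles and ignore their descendants. Their low height gains a factor $e^{-j^{1/5}}$, which outweighs the volume $j^{2d}$. Otherwise we count the descendants that reach the target. These must travel a distance $j^2$ in $j$ steps, which gains a factor $j^{-3}$. Both bounds are summable in $j$.

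\textbf{Relation to earlier methods.} The choice between these two counts is what we add; the remaining tools are standard. Stopping at a bent barrier goes back to Bramson \cite{Bra}, and we follow the pattern of \cite{Mal,Rob}. The floor at $-\beta$ and the splitting of a walk into thirds are used in \cite{AS}. The one-dimensional part of Lemma \ref{lem:arch} is known \cite[Section 3]{Mal}. The cyclic shift is classical \cite{Spi} and was applied to BRW in \cite{ABR,McD}. Second moments with a straight barrier appear in \cite{BDZ,Rob}, and $d$-dimensional barrier events in \cite{BCMZ}. Raising a positive probability by branching first is a standard device; see \cite{McD} and \cite{BZ}.

\textbf{Notation.} We write $A\ll B$, or $B\gg A$, if $A\leq CB$ for a constant $C$ depending only on the law of the BRW, unless stated otherwise. Throughout,
\[
\alpha:=\frac{d+2}2,\qquad \kappa:=\hc\,\be_1\cdot\bc_2,\qquad L:=\n{\bc_2},\qquad t_x:=\frac x{\hc}+\frac\alpha\kappa\log x.
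\]
Probabilities are not conditioned upon survival unless this is displayed.

\textbf{Outline of the paper.} Section \ref{sec:prelim} sets up the moving frame and proves the arch estimate. Sections \ref{sec:UB} and \ref{sec:LB} prove the two halves of Theorem \ref{thm:gen}. Section \ref{sec:disc} deduces Theorem \ref{thm:sym} and Corollary \ref{coro}.

\section{Preliminary results}\label{sec:prelim}

\subsection{The moving frame and the associated random walk}

By (A6), $\Lambda$ is finite near $\bc_2$, and the supremum defining $\widehat I(\hc\be_1)$ is attained at $\bc_2$. By (A2) and Jensen's inequality, $\Lambda\geq0$. Hence
\begin{equation}\label{eq:crit}
\nabla\Lambda(\bc_2)=\hc\be_1,\qquad \kappa=\log\rho+\Lambda(\bc_2)>0.
\end{equation}
Assumptions (A2) and (A6) are not used again.

The \emph{height} of a point $\by\in\R^d$ is $\bc_2\cdot\by$. For $v\in V_n$ and $0\leq k\leq n$, set
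\[
\bY_v(k):=k\hc\be_1-\bet_v(k),\qquad H_v(k):=\bc_2\cdot\bY_v(k).
\]
The \emph{path} of $v$ is $(\bY_v(0),\dots,\bY_v(n))$. Its steps have the law of $\bzeta:=\hc\be_1-\bxi$. Let $\sH_n(\bz)$ be the event that $\bY_v(n)\in B(\bz)$ for some $v\in V_n$. Then $B_x$ is occupied at time $n$ exactly on $\sH_n(\bz_n)$, where the center $\bz_n$ and its height $h_n$ are
\begin{equation}\label{eq:target}
\bz_n:=(n\hc-x)\be_1,\qquad h_n:=\kappa\Big(n-\frac x{\hc}\Big)=\alpha\log x+\kappa(n-t_x).
\end{equation}

Let $\bS=(\bS_n)_{n\geq0}$ be the random walk from $\z$ with step law
\begin{equation}\label{eq:tilt}
\p(\bS_1\in\mathrm d\by)=\rho\,e^{-\bc_2\cdot\by}\,\p(\bzeta\in\mathrm d\by),
\end{equation}
and let $S_n:=\bc_2\cdot\bS_n$. By \eqref{eq:crit}, this is a probability law with mean zero. It has a finite second moment because $\Lambda$ is finite near $\bc_2$. It is non-lattice, because it has the same null sets as the law of $\bzeta$, and (A5) says that no $\bt\cdot\bzeta$ with $\bt\ne\z$ is supported on a coset of $2\pi\mathbb Z$. In particular, its covariance is nonsingular. Since $\bc_2\neq\z$, the real walk $S$ is also centered and non-lattice, with finite positive variance.

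\begin{lemma}[first and second moments]\label{lem:moments}
Let $\Gamma$ be a measurable set of $n$-step paths, and let $Z$ be the number of $v\in V_n$ whose path lies in $\Gamma$. Let $\bS^{(k)}$ share its first $k$ steps with $\bS$ and then continue with independent steps of the same law, and write $S^{(k)}$ for its height. With $\mu:=\rho^{-2}\sum_jj(j-1)p_j<\infty$,
\begin{align}
\E[Z]&=\E\big[e^{S_n};\,\bS\in\Gamma\big],\label{eq:m1}\\
\E[Z(Z-1)]&=\mu\sum_{k=0}^{n-1}\E\big[e^{S_n+S_n^{(k)}-S_k};\,\bS\in\Gamma,\ \bS^{(k)}\in\Gamma\big].\label{eq:m2}
\end{align}
\end{lemma}

\begin{proof}
The tree is independent of the jumps. On average it has $\rho^n$ particles in generation $n$, and $\mu\rho^{2n-k}$ ordered pairs of such particles with last common ancestor in generation $k<n$. One path uses $n$ independent steps, and such a pair uses $2n-k$. Apply \eqref{eq:tilt} to each step.
\end{proof}

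For $\beta>0$, let $\sG_\beta$ be the event that every particle of every generation has height at least $-\beta$. Put $T:=\inf\{n:S_n<-\beta\}$. Applying \eqref{eq:m1} to the particles that are the first in their line to fall below $-\beta$ gives
\begin{equation}\label{eq:floor}
\p(\sG_\beta^{\mathrm c})\leq\sum_{n\geq1}\E\big[e^{S_n};\,T=n\big]\leq e^{-\beta}.
\end{equation}

\subsection{A ballot upper bound for arches}

We quote two classical results. The first is Stone's local limit theorem \cite{Sto}. For a centered non-lattice walk in $\R^d$ with finite second moment, and for each $r>0$,
\[
\sup_{\by\in\R^d}\Big|m^{d/2}\,\p\big(\bS_m\in\by+[0,r)^d\big)-r^dg(\by/\sqrt m)\Big|\longrightarrow0\qquad\text{as }m\to\infty,
\]
where $g$ is the centered Gaussian density with the covariance of one step. Applied to $\bS$ and to $S$, it gives
\begin{gather}
\sup_{\by}\p(\bS_m\in B(\by))\ll(m+1)^{-d/2},\qquad \sup_y\p(S_m\in[y,y+1])\ll(m+1)^{-1/2}\qquad(m\geq0),\label{eq:llt-up}\\
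\p(\bS_m\in B(\by))\gg m^{-d/2}\qquad\text{for $m$ large and }\n{\by}\leq\sqrt m.\label{eq:llt-low}
\end{gather}
The second is due to Kozlov \cite{Koz}; see also \cite[(A.3)]{AS}. A centered real walk with finite positive variance satisfies
\begin{equation}\label{eq:kozlov}
\p\Big(\min_{i\leq m}S_i\geq-b\Big)\ll(1+b)(m+1)^{-1/2}\qquad(b\geq0,\ m\geq0).
\end{equation}
This applies to both $S$ and $-S$.

We combine these bounds as follows. Consider the first $m$ steps of $\bS$ and let $\ell:=\lfloor m/3\rfloor$. Suppose that the event $E$ depends only on the first $\ell$ of these steps, and $E'$ only on the last $\ell$. Conditioning on those $2\ell$ steps shows that, for every Borel set $A\subseteq\R^d$,
\begin{equation}\label{eq:thirds}
\p(E\cap E'\cap\{\bS_m\in A\})\leq\p(E)\,\p(E')\,\sup_{\by}\p(\bS_{m-2\ell}\in\by+A).
\end{equation}
Both $\ell+1$ and $m-2\ell+1$ are at least $(m+1)/3$.

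An $m$-step path with heights $s_0,\dots,s_m$ is an \emph{$a$-arch} if
\[
s_i-s_0\geq-a-i^{1/5}\quad\text{and}\quad s_{m-i}-s_m\geq-a-i^{1/5}\qquad\text{for all }0\leq i\leq m.
\]
This property depends only on the steps of the path. Let $\sA_m(a)$ be the event that $(\bS_0,\dots,\bS_m)$ is an $a$-arch.

\begin{lemma}[arch estimate]\label{lem:arch}
Uniformly in $a\geq1$, $m\geq0$, $\by\in\R^d$, and $y\in\R$,
\begin{align}
\p\big(\sA_m(a),\ \bS_m\in B(\by)\big)&\ll a^4(m+1)^{-\alpha},\label{eq:arch-d}\\
\p\big(\sA_m(a),\ S_m\in[y,y+1]\big)&\ll a^4(m+1)^{-3/2}.\label{eq:arch-1}
\end{align}
\end{lemma}

\begin{proof}
We first show that
\begin{equation}\label{eq:curved}
\p\big(S_i\geq-a-i^{1/5}\text{ for all }i\leq m\big)\ll a^2(m+1)^{-1/2}.
\end{equation}
On this event, let $j$ be a time at which $S$ attains its minimum over $[0,m]$, and put $b_j:=a+j^{1/5}$. Then
\[
\min_{i\leq j}S_i\geq-b_j,\qquad \min_{i\leq j}(S_{j-i}-S_j)\geq0,\qquad S_j\in[-b_j,0],\qquad \min_{i\leq m-j}(S_{j+i}-S_j)\geq0.
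\]
For fixed $j$, the first three conditions hold together with probability $\ll b_j^2(j+1)^{-3/2}$, by \eqref{eq:thirds}, \eqref{eq:kozlov}, and \eqref{eq:llt-up}. The fourth is independent of them and has probability $\ll(m-j+1)^{-1/2}$. Since $b_j^2\ll a^2(j+1)^{2/5}$, the left-hand side of \eqref{eq:curved} is
\[
\ll a^2\sum_{j=0}^m(j+1)^{-11/10}(m-j+1)^{-1/2}\ll a^2(m+1)^{-1/2},
\]
as one sees by splitting the sum at $m/2$. This proves \eqref{eq:curved}. The same argument applies to $-S$.

Now use \eqref{eq:thirds}, with $E$ and $E'$ the two arch conditions restricted to $i\leq\ell$. By \eqref{eq:curved} for $S$ and for $-S$, we have $\p(E)\p(E')\ll a^4(m+1)^{-1}$. The two bounds in \eqref{eq:llt-up} then give \eqref{eq:arch-d} and \eqref{eq:arch-1}.
\end{proof}

\section{Proof of the upper bound of FPT}\label{sec:UB}

\begin{proposition}[hitting with positive probability]\label{prop:hit}
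For each $M>0$ there are $\delta\in(0,1)$ and $n_0$ such that $\p(\sH_n(\bz))\geq\delta$ whenever $n\geq n_0$, $\n{\bz}\leq\sqrt n$, and the height $h$ of $\bz$ satisfies $|h-\alpha\log n|\leq M$.
\end{proposition}

\begin{proof}
In this proof constants may depend on $M$, and $n$ is large enough that $0\leq h\leq n^{1/5}$. Let $\Gamma$ be the set of $n$-step paths from $\z$ that end in $B(\bz)$ and whose heights satisfy $s_i\geq is_n/n$ for all $i$. Let $Z$ be the number of $v\in V_n$ with path in $\Gamma$.

\emph{First moment.} Suppose that $\bS_n\in B(\bz)$, and let $p\in\{0,\dots,n-1\}$ minimize $S_p-pS_n/n$. Taking the steps in the order $p+1,\dots,n,1,\dots,p$ produces a path in $\Gamma$. Each of the $n$ cyclic shifts preserves the law of the steps, so $\p(\bS_n\in B(\bz))\leq n\,\p(\bS\in\Gamma)$. By \eqref{eq:m1} and \eqref{eq:llt-low},
\begin{equation}\label{eq:EZ}
\E[Z]\geq e^{h-L}\,\p(\bS\in\Gamma)\gg n^\alpha\cdot n^{-1}\cdot n^{-d/2}=1.
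\end{equation}

\emph{Second moment.} Fix $0\leq k<n$, put $j:=n-k$, and suppose that $\bS$ and $\bS^{(k)}$ both lie in $\Gamma$. The two paths consist of three pieces with independent steps: a common trunk of length $k$ and two branches of length $j$.

Set $D_i:=S_i-ih/n$. Since $|S_n-h|\leq L$, we have $D_i\geq-L$ for all $i\leq n$. Let $r\geq1$ be the integer with $r-1\leq D_k+L<r$. Then $D_p\leq r+L$ for $p\in\{0,k,n\}$. For these $p$ and all $0\leq q\leq n$,
\[
S_q-S_p\geq-(r+2L)-|q-p|\,\frac hn\geq-(r+2L)-|q-p|^{1/5}.
\]
The same holds for $S^{(k)}$. Hence all three pieces are $(r+2L)$-arches.

For fixed $r$, we expose the pieces one at a time.
\begin{itemize}
\item First expose the shorter of the trunk and the branch of $\bS$. Its height increment lies in a deterministic interval of length at most $1+2L$. By \eqref{eq:arch-1}, this contributes a factor $\ll r^4(\min\{k,j\}+1)^{-3/2}$.
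\item Next expose the other of these two pieces, which has length at least $n/2$. Since $\bS_n\in B(\bz)$, its displacement lies in a unit ball that is now known. By \eqref{eq:arch-d}, this contributes $\ll r^4n^{-\alpha}$.
\item Finally expose the branch of $\bS^{(k)}$. Its displacement lies in $B(\bz-\bS_k)$, which contributes $\ll r^4j^{-\alpha}$.
\end{itemize}
On the same event, the weight in \eqref{eq:m2} satisfies
\[
e^{S_n+S_n^{(k)}-S_k}\ll e^{2h-kh/n-r}=e^{h}\,e^{jh/n}\,e^{-r}\ll n^\alpha j^\alpha e^{-r},
\]
where we used $\frac jn\log n=\frac jn\log j+\frac jn\log\frac nj\leq\log j+1$. Multiplying these bounds and summing over $k$ and $r$ gives
\begin{equation}\label{eq:EZ2}
\E[Z(Z-1)]\ll\sum_{k=0}^{n-1}(\min\{k,n-k\}+1)^{-3/2}\sum_{r\geq1}r^{12}e^{-r}\ll1.
\end{equation}
By the Cauchy--Schwarz inequality, \eqref{eq:EZ}, and \eqref{eq:EZ2},
\[
\p(\sH_n(\bz))\geq\p(Z\geq1)\geq\frac{\E[Z]^2}{\E[Z]+\E[Z(Z-1)]}\gg1.\qedhere
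\]
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{thm:gen}]
Let $\delta$ be given by Proposition \ref{prop:hit} with $M:=\kappa+\alpha|\log\hc|+1$. Fix $R>0$, and consider a BRW started from a point $\by$ with $\n{\by}\leq R$. It occupies $B_x$ after $n$ steps with probability $\p(\sH_n(\bz_n+\by))$. Choose $n:=\lceil t_x-\bc_2\cdot\by/\kappa\rceil$. By \eqref{eq:target}, the height of $\bz_n+\by$ lies in $[\alpha\log x,\alpha\log x+\kappa)$. Moreover, $n/x\to1/\hc$ and $\n{\bz_n+\by}=O(\log x)$ as $x\to\infty$, uniformly in $\n{\by}\leq R$. So for all large $x$, depending on $R$, Proposition \ref{prop:hit} applies. The BRW from $\by$ thus reaches $B_x$ within $t_x+LR/\kappa+1$ steps with probability at least $\delta$. Note that $\delta$ does not depend on $R$.

Apply this to the independent subtrees rooted in $V_m$. With $R_m:=\max_{v\in V_m}\n{\bet_v(m)}$, taken to be zero if $V_m$ is empty, we obtain for large $x$
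\begin{equation}\label{eq:boost}
\p\big(\tau_x>t_x+m+LR/\kappa+1,\ \sS\big)\leq\p(R_m>R)+\E\big[(1-\delta)^{\#V_m};\,V_m\neq\emptyset\big].
\end{equation}
Almost surely, a supercritical Galton--Watson process either dies out or tends to infinity \cite[Chapter I]{AN}. The last term therefore tends to zero as $m\to\infty$. For fixed $m$, the variable $R_m$ is finite, so $\p(R_m>R)\to0$ as $R\to\infty$. Choosing first $m$ and then $R$, and dividing by $\p(\sS)$, we conclude that
\[
\lim_{K\to\infty}\limsup_{x\to\infty}\p(\tau_x>t_x+K\mid\sS)=0.\qedhere
\]
\end{proof}

\section{Proof of the lower bound of FPT}\label{sec:LB}

\begin{proposition}[upper bound on the hitting probability]\label{prop:miss}
Let $\beta\geq1$ and $n\geq1$, and let $\bz\in\R^d$ have height $h$ with $h+L+\beta\leq(n/2)^{1/5}$. Then
\[
\p\big(\sH_n(\bz)\cap\sG_\beta\big)\ll\beta^4e^hn^{-\alpha}.
\]
\end{proposition}

\begin{proof}
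Suppose that $\sG_\beta$ holds and that $v\in V_n$ has $\bY_v(n)\in B(\bz)$. Let $j$ be the largest integer in $[0,n]$ such that
\begin{equation}\label{eq:cross}
H_v(n-j)\leq h+L-j^{1/5}.
\end{equation}
It exists because $j=0$ qualifies. Since $H_v(n-j)\geq-\beta$, the hypothesis on $h$ forces $j\leq n/2$. By the maximality of $j$ and the subadditivity of $t\mapsto t^{1/5}$, for $1\leq i\leq n-j$,
\[
H_v(n-j-i)>h+L-(i+j)^{1/5}\geq H_v(n-j)-i^{1/5}.
\]
Also $H_v(i)\geq-\beta$ for all $i$. So the first $n-j$ steps of the path of $v$ form a $\beta$-arch.

Either the displacement $\bY_v(n)-\bY_v(n-j)$ has norm at most $j^2$, or it does not. Accordingly, one of the following two counts is nonzero.
\begin{itemize}
\item $N_j$ is the number of $u\in V_{n-j}$ whose path is a $\beta$-arch, with $H_u(n-j)\leq h+L-j^{1/5}$ and $\n{\bY_u(n-j)-\bz}\leq j^2+1$.
\item $F_j$ is the number of $w\in V_n$ whose first $n-j$ steps form a $\beta$-arch, with $\bY_w(n)\in B(\bz)$ and $\n{\bY_w(n)-\bY_w(n-j)}>j^2$.
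\end{itemize}

A ball of radius $j^2+1$ is covered by $O((j+1)^{2d})$ unit balls. Since $n-j\geq n/2$, \eqref{eq:m1} and \eqref{eq:arch-d} give
\[
\E[N_j]\ll e^{h-j^{1/5}}\,(j+1)^{2d}\,\beta^4n^{-\alpha}.
\]
For $F_j$, note that $F_0=0$. For $j\geq1$ we use \eqref{eq:m1} and condition on the last $j$ steps. By \eqref{eq:arch-d} and Chebyshev's inequality,
\[
\E[F_j]\leq e^{h+L}\,\p(\n{\bS_j}>j^2)\,\sup_{\by}\p\big(\sA_{n-j}(\beta),\ \bS_{n-j}\in B(\by)\big)\ll e^h\,j^{-3}\,\beta^4n^{-\alpha}.
\]
A union bound now yields
\[
\p\big(\sH_n(\bz)\cap\sG_\beta\big)\leq\sum_{0\leq j\leq n/2}\E[N_j+F_j]\ll\beta^4e^hn^{-\alpha}\sum_{j\geq0}\Big((j+1)^{2d}e^{-j^{1/5}}+(j+1)^{-3}\Big),
\]
and the series converges.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{thm:gen}]
Fix $\beta\geq1$ and $K\geq0$, and recall \eqref{eq:target}. On $\sG_\beta$, the event $\sH_n(\bz_n)$ can occur only if $h_n\geq-\beta-L$. For large $x$, this forces $n\geq x/(2\hc)$. If also $n\leq t_x-K$, then $h_n\leq\alpha\log x$. Hence, for large $x$, Proposition \ref{prop:miss} applies to all these $n$ and gives
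\[
\p\big(\sH_n(\bz_n)\cap\sG_\beta\big)\ll\beta^4(x/n)^\alpha e^{\kappa(n-t_x)}\ll\beta^4e^{\kappa(n-t_x)}.
\]
Summing this geometric bound over $n\leq t_x-K$ and using \eqref{eq:floor}, we get
\[
\limsup_{x\to\infty}\p(\tau_x\leq t_x-K)\ll e^{-\beta}+\beta^4e^{-\kappa K}.
\]
Take $\beta:=1+\kappa K$ and divide by $\p(\sS)$. This gives
\begin{equation}\label{eq:tail}
\limsup_{x\to\infty}\p(\tau_x\leq t_x-K\mid\sS)\ll(1+K)^4e^{-\kappa K},
\end{equation}
which tends to zero as $K\to\infty$. Together with Section \ref{sec:UB}, this proves Theorem \ref{thm:gen}.
\end{proof}

\section{Further discussions}\label{sec:disc}

\subsection{The spherically symmetric case}

\begin{proof}[Proof of Theorem \ref{thm:sym}]
Under (A3), $\Lambda(\bla)=\Lambda_1(\n{\bla})$. Since $\Lambda_1$ is even and convex and $\Lambda_1'(c_2)=c_1>0$, we have $c_2>0$. Thus $\Lambda$ is finite near $c_2\be_1$, with gradient $c_1\be_1$ there. Moreover, $c_1c_2-\Lambda_1(c_2)=I(c_1)=\log\rho$. So \eqref{eq:crit} holds with $\hc=c_1$ and $\bc_2=c_2\be_1$, and the proof of Theorem \ref{thm:gen} applies with $\kappa=c_1c_2$.
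\end{proof}

For $d\geq2$, the non-lattice condition follows from (A3). Indeed, given $\bxi\neq\z$, the direction of $\bxi$ is uniform and independent of its length. For $\bt\neq\z$, the conditional law of $\bt\cdot\bxi$ then has no atoms, so $\bt\cdot\bxi$ is not supported on a coset of $2\pi\mathbb Z$.

\subsection{Proof of Corollary \ref{coro}}

Put $\theta:=\be_1\cdot\bc_2>0$ and $\widetilde m_n:=\hc n-(\alpha/\theta)\log n$.

For the upper bound, fix $\beta\geq1$ and $K\geq0$. For each integer $i\geq0$, consider the points within distance one of $\R\be_1$ whose first coordinate lies in $\widetilde m_n+K+[i,i+1]$. They are covered by $O(1)$ unit balls. In the moving frame at time $n$, the centers of these balls have height $\alpha\log n-\theta(K+i)+O(1)$. Summing the bound of Proposition \ref{prop:miss} over $i$ and using \eqref{eq:floor}, we get
\[
\limsup_{n\to\infty}\p(\widetilde M_n\geq\widetilde m_n+K)\ll e^{-\beta}+\beta^4e^{-\theta K}.
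\]
Let $K\to\infty$ and then $\beta\to\infty$.

For the lower bound, fix $m$ and $R$, and consider a particle of $V_m$ located at $\by$ with $\n{\by}\leq R$. Choose $x$ so that $\bz:=((n-m)\hc-x)\be_1+\by$ has height exactly $\alpha\log(n-m)$. Then $\n{\bz}=O(\log n)$ and $x\geq\widetilde m_n-m\hc-LR/\theta$. By Proposition \ref{prop:hit}, for large $n$ this particle has a descendant in $B_x$ at time $n$ with probability at least $\delta$. Such a descendant gives $\widetilde M_n\geq x-1$. Hence, for large $n$,
\[
\p\big(\widetilde M_n<\widetilde m_n-m\hc-LR/\theta-1,\ \sS\big)
\]
is at most the right-hand side of \eqref{eq:boost}, which can be made arbitrarily small. \qed

\begin{remark}
The argument does not recover the description of the clusters of frontier particles given in \cite{BZ}. It also does not address the question, raised there, of a limit law for $\tau_x-t_x$.
\end{remark}

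\end{document}
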